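\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Van}{Van}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\mcD}{\mathcal D}\newcommand{\mcE}{\mathcal E}
\newcommand{\mcH}{\mathcal H}\newcommand{\mcI}{\mathcal I}
\newcommand{\mcJ}{\mathcal J}\newcommand{\mcK}{\mathcal K}
\newcommand{\mcL}{\mathcal L}\newcommand{\mcO}{\mathcal O}
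\newcommand{\mcZ}{\mathcal Z}\newcommand{\msG}{\mathscr G}
\newcommand{\msI}{\mathscr I}\newcommand{\msP}{\mathscr P}
\newcommand{\sfA}{\mathsf A}\newcommand{\sfd}{\mathsf d}\newcommand{\sfJ}{\mathsf J}
\newcommand{\reg}{\mathrm{reg}}\newcommand{\rd}{\,\mathrm d}
\newcommand{\qdif}[1]{\{\!\!\{#1\}\!\!\}}

\title{A Plancherel formula for quantum $U(n,1)$, with an application to quantum $SL(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an explicit Plancherel formula for quantum $U(n,1)$ and quantum $SU(n,1)$, realized as Drinfeld doubles of quantum projective spaces, for all $n\geq1$. For $n=1$, this refines De Commer's decomposition of the regular representation of quantum $SL(2,\R)$, and shows that its exceptional case does not occur. We also prove that the two canonical representations of any coideal double are quasi-equivalent, and that they are unitarily equivalent for the above quantum groups.
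\end{abstract}

\section*{Introduction}

The \emph{Plancherel formula} of a real reductive group writes the canonical trace of its convolution algebra as an integral of irreducible characters. It tells us which representations occur in the regular representation, and also with which weight. For the quantum Lorentz group such a formula was found by Buffenoir and Roche \cite{BR99}, and for all complex semisimple quantum groups by Voigt and Yuncken \cite{VY23}. In these cases there are no discrete series.

A quantization of arbitrary real forms was proposed by De Commer \cite{DeC24a}. One starts from a quantum symmetric space, that is, a particular right coideal $*$-subalgebra $B$ of a CQG Hopf $*$-algebra $A$, and lets the \emph{Drinfeld double} $\mcD$ of $B$ play the role of the convolution algebra. When $B$ is a Podle\'s sphere, one obtains quantum $SL(2,\R)$, depending on $0<q<1$ and on a real parameter $t=q^a-q^{-a}$. Its irreducible unitary representations were classified in \cite{DCDT24a}, and a relatively invariant functional $\varphi_t$ on it was constructed in \cite{DCDT24b}. Its non-unitary representations and its Mackey deformation were studied by Gaudillot-Estrada \cite{GE25,GE26}. According to the account in \cite{GE26}, it is the only non-compact real form, apart from the complex groups, to have been studied in detail.

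Our starting point is \cite[Theorem 5.13]{DeC24b}, which decomposes the regular representation of quantum $SL(2,\R)$ into principal series, discrete series and `exceptional' discrete series. That theorem gives the measure class of the decomposition, and it asserts that two further representations $\mcE_1^{\pm}$ occur when $4a$ is an odd integer. Two of the problems left open there are to find the Plancherel formula for $\varphi_t$, and to decide whether the regular representation is equivalent to a second canonical representation, on $L^2(A)$.

In this paper we solve both problems, and we do so for the whole family of quantum groups $U(n,1)$ and $SU(n,1)$, for all $n\geq 1$, $0<q<1$ and $a\in\R$. The Plancherel measure (Theorem \ref{TheoMain}) lives on the principal series, on $n+1$ families of discrete series as in the classical case, and on two families of exceptional discrete series. The formal degree of each discrete series representation is the $q$-Weyl dimension formula evaluated at its infinitesimal character. For $n=1$, it follows that $\mcE_1^{\pm}$ \emph{never} occur in the regular representation, so that the clause on $4a$ in \cite[Theorem 5.13]{DeC24b} should be removed. We do not obtain a Plancherel formula in higher real rank.

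The method of \cite{DeC24b} is the spectral analysis of a Jacobi operator. We use instead the $K$-matrix to construct central elements $z_W$ of $\mcD$, indexed by representations $W$ of $U(n+1)$. Their moments follow at once from the Schur orthogonality relations, and we solve the resulting moment problem. The identities for partial traces that we need are variants of known ones for reflection equation algebras and affine Hecke algebras \cite{GPS97,IOP99,IO05}, and traces of $K$-matrices were used by Kolb \cite{Kol20} to construct central elements of the stabilizer coideal. The spectral measures attached to individual $K$-types should be compared with the Askey--Wilson measures found by Koornwinder \cite{Koo93} and Koelink--Rosengren \cite{KR01} for $n=1$, and by Dijkhuizen--Noumi \cite{DN98} for spherical functions on quantum projective spaces. We do not use those results.

The paper is organized as follows. The \emph{first section} fixes notation for coideal doubles. The \emph{second section} compares the two canonical representations, for an arbitrary coideal. The \emph{third section} introduces quantum $U(n,1)$ and determines its $K$-types. In the \emph{fourth section} we construct the central elements and prove multiplicity one. The \emph{fifth section} contains the Plancherel formula, and the \emph{sixth section} specializes it to quantum $SL(2,\R)$. We close with some open problems.

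\emph{Conventions}

Inner products are linear in the second variable. We use Sweedler notation and leg numbering, and we often omit identity operators on tensor factors. For $x\in\R$ we put
\[
h=q-q^{-1},\qquad [x]=(q^x-q^{-x})/h,\qquad \qdif{x}=q^x+q^{-x}.
\]
For a tuple $y$, we write $e_k(y)$ for its elementary symmetric functions, $|y|$ for the sum of its entries if these are exponents or weights, and $y^{(j)}$ for the tuple with $y_j$ removed.

\section{Preliminaries}

\subsection{Coideal doubles}

The following facts can be found in \cite[Sections 1--3]{DeC24b}. Let $A$ be a CQG Hopf $*$-algebra with invariant state $\Phi$ and modular character $\delta_A$, and let $B\subseteq A$ be a unital right coideal $*$-subalgebra. Put $B_+=B\cap\ker\varepsilon$. Then $C=A/AB_+$ is a cosemisimple left $A$-module coalgebra. With $\pi_C$ the quotient map and $1_C=\pi_C(1)$, one has
\begin{equation}\label{EqB}
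B=\{b\in A\mid \pi_C(b_{(1)})\otimes b_{(2)}=1_C\otimes b\}.
\end{equation}
Let $\msG_\lambda$ be the simple unitary $C$-comodules, which we call \emph{$K$-types}. The full and restricted duals of $C$ are $\msI=\prod_\lambda\End(\msG_\lambda)$ and $\mcI=\bigoplus_\lambda\End(\msG_\lambda)$. We write $p_\lambda$ for their minimal central projections.

The \emph{Drinfeld double} $\mcD=\mcD(B,\mcI)$ is the $*$-algebra with underlying space $B\otimes\mcI$ and relations $yb=b_{(1)}\,y(b_{(2)}-)$. It is an ideal in the analogous $*$-algebra $\mcD(B,\msI)$. By a \emph{representation} we mean a non-degenerate $*$-representation of $\mcD$ on a Hilbert space $\mcH$. Its algebraic part $\mcI\mcH$ is then a $B$-module and a unitary $C$-comodule with $\delta(bv)=\Delta(b)\delta(v)$. We also write $\mcH$ for this algebraic part, on which $\mcD(B,\msI)$ acts.

Let $\pi_\lambda$ be the representation on $L^2(B)\otimes\msG_\lambda$, where $B$ acts on the first leg and $C$ coacts diagonally. It satisfies
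\begin{equation}\label{EqCyclic}
\pi_\lambda(by)(1\otimes g)=b\otimes yg,\qquad b\in B,\ y\in\msI,\ g\in\msG_\lambda.
\end{equation}
The \emph{regular representation} $\pi_{\reg}$ is the direct sum of $\dim(\msG_\lambda)$ copies of each $\pi_\lambda$. It is faithful by \eqref{EqCyclic}. The \emph{second canonical representation} $\pi_A$ acts on $L^2(A)$, by left multiplication with $B$ and by the coaction $(\id\otimes\pi_C)\Delta$.

\subsection{Intertwiners and partial traces}

Let $\Rep A$ be the category of finite-dimensional unitary $A$-comodules $W$, with corepresentation matrices $U_W$. If $Q$ is a $C$-comodule, then so is $W\otimes Q$. For $T\in\Hom^C(W,W')$, put
\[
\widehat T=U_{W'}^*(T\otimes1)U_W.
\]
This assignment preserves products and adjoints. It satisfies $\widehat{1\otimes T}=1\otimes\widehat T$, and $\widehat T=T\otimes 1$ if $T$ is an $A$-intertwiner. Moreover,
\begin{equation}\label{EqHat}
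(\id\otimes\Delta)\widehat T=U_{W',13}^*\widehat T_{12}U_{W,13},\qquad(\id\otimes\pi_C)\widehat T=T\otimes1_C.
\end{equation}
By \eqref{EqB} and \eqref{EqHat}, $\widehat T$ has entries in $B$, and it defines a $C$-comodule map $W\otimes\mcH\to W'\otimes\mcH$ for every representation $\mcH$.

We write $\tr_W=\Tr(\delta_A^{1/2}\,\cdot\,)$ for the quantum trace on $\End(W)$, and also for the associated partial trace over a leftmost tensor factor $W$. It is positive, faithful, and cyclic with respect to $A$-intertwiners. As it is implemented by the duality morphisms of $\Rep A$, it sends $\End^C(W\otimes Q)$ to $\End^C(Q)$ and commutes with $T\mapsto\widehat T$. For irreducible $W$, the Schur orthogonality relations read
\begin{equation}\label{EqSchur}
(\id\otimes\Phi)(\widehat T)=\frac{\tr_W(T)}{\dim_qW}\,1,\qquad\dim_qW=\tr_W(1).
\end{equation}

\section{The two canonical representations}

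The representations $\pi_{\reg}$ and $\pi_A$ need not be unitarily equivalent, as shown by an example with discrete groups in \cite[Section 3.2]{DeC24b}. The next theorem shows that only multiplicities can be responsible for this. The unitaries in its proof are the usual ones from the theory of multiplicative unitaries \cite{BS93}.

\begin{Theorem}\label{TheoSecond}
For any unital right coideal $*$-subalgebra $B\subseteq A$, the representations $\pi_{\reg}$ and $\pi_A$ are quasi-equivalent. If $A$ has countable dimension, and $\pi_{\reg}(\mcD)''$ and its commutant are properly infinite, then they are unitarily equivalent.
\end{Theorem}
\begin{proof}
For a $*$-representation of $B$ on a Hilbert space $\mathcal G$, let $I(\mathcal G)$ be the representation of $\mcD$ on $\mathcal G\otimes L^2(A)$ where $b$ acts by $\Delta(b)$ and $C$ coacts on the second leg. Since $1\in L^2(A)$ is separating for $A''$, the $B$-representations $L^2(A)$ and $L^2(B)$ are quasi-equivalent. As $I$ preserves direct sums, $I(L^2(A))$ and $I(L^2(B))$ are quasi-equivalent as well.

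The unitary $a\otimes a'\mapsto a'_{(1)}a\otimes a'_{(2)}$ intertwines $1\otimes\pi_A$ with $I(L^2(A))$. On the other hand, the unitary $b\otimes a\mapsto b_{(1)}\otimes b_{(2)}a$ identifies $I(L^2(B))$ with $L^2(B)\otimes L^2(A)$, where now $B$ acts on the first leg and $C$ coacts diagonally \cite[Section 2.3]{DeC24b}. This is a direct sum of copies of the $\pi_\lambda$. Each $\pi_\lambda$ occurs, since $C$ is a quotient of $A$. This proves the first claim.

For the second claim, put $f=\delta_A^{1/2}$ and
\[
\sfJ(a)=f(a_{(1)})S(a_{(2)})=S^{-1}(a_{(1)})f(a_{(2)}).
\]
Then $\sfJ$ is anti-multiplicative and involutive, and it is unitary on $L^2(A)$ by the orthogonality relations. We claim that $\sfJ\pi_A(\mcD)\sfJ$ commutes with $\pi_A(\mcD)$.

The operators in $\sfJ B\sfJ$ are right multiplications by elements of $S^{-1}(B)$, so they commute with $B$. Applying $\pi_C$ to $S^{-1}(b_{(2)})b_{(1)}=\varepsilon(b)1$ gives $\pi_C(S^{-1}(b))=\varepsilon(b)1_C$ for $b\in B$. Hence right multiplication by $S^{-1}(b)$ is a $C$-comodule map, and $\sfJ B\sfJ$ commutes with $\mcI$. Conjugating by $\sfJ$, we see that $\sfJ\mcI\sfJ$ commutes with $B$. Finally, $\sfJ\mcI\sfJ$ consists of operators of the form $(\omega\otimes\id)\Delta$, which commute with $\mcI$. The claim follows.

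So $\pi_A(\mcD)'$ contains a unital copy of $\pi_A(\mcD)''\cong\pi_{\reg}(\mcD)''$, and is therefore properly infinite. Both representations are thus equivalent to their countably infinite multiples. Being quasi-equivalent and acting on separable spaces, they are unitarily equivalent.
\end{proof}

\section{Quantum $U(n,1)$ and its $K$-types}

From now on we fix $0<q<1$, $a\in\R$ and $n\geq1$, and we put $N=n+1$ and $t=q^a-q^{-a}$.

\subsection{Quantum $U(n,1)$}

Let $V=\C^N$, with standard basis $v_i$ and matrix units $e_{ij}$, and put
\[
\sigma(v_i\otimes v_j)=q^{\delta_{ij}}v_j\otimes v_i+h\,\delta_{i<j}\,v_i\otimes v_j.
\]
Then $\sigma$ is self-adjoint and $\sigma-\sigma^{-1}=h$. Let $A=\mcO_q(U(N))$, generated by the entries of a unitary matrix $U=U_V$ such that $U_{13}U_{23}$ commutes with $\sigma$.

We use the following standard facts \cite{KS97}. The category $\Rep A$ has the fusion rules of $U(N)$, and a braiding $\sigma_{W,W'}$ with $\sigma_{V,V}=\sigma$. The algebra $\End^A(V^{\otimes k})$ is generated by the copies of $\sigma$ on adjacent factors. Their joint eigenspaces at $q$ and $-q^{-1}$ are the symmetric power $\mathrm{Sym}^k$ and the exterior power $\Lambda^k$. We write $\sfA_k$ for the projection onto $\Lambda^k$, and $\det=\Lambda^N$. We call $W$ \emph{polynomial} if it is a sum of summands of tensor powers of $V$. Its classical character $\ch_W$ is then a symmetric polynomial in $N$ variables, and $\dim_qW=\ch_W(q^n,q^{n-2},\ldots,q^{-n})$. One has $\tr_V(e_{ii})=q^{N+1-2i}$, and
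\begin{equation}\label{EqMarkov}
\tr_V(\sigma^{\pm1})=q^{\pm N},\qquad\tr_W\big(\tau(1_{W'}\otimes T)\tau^{-1}\big)=1_{W'}\otimes\tr_W(T)
\end{equation}
for $T\in\End(W\otimes Q)$ and $\tau\in\{\sigma_{W',W},\sigma_{W,W'}^{-1}\}$.

Consider the self-adjoint matrix
\[
L=q^{n-a}\Big(te_{11}+ie_{1N}-ie_{N1}+q^a\sum_{1<j<N}e_{jj}\Big).
\]
It has the eigenvalue $q^n$ with multiplicity $n$, and the simple eigenvalue $-q^{n-2a}$. The spectral projection $T_1$ at the latter has $\tr_V(T_1)=\qdif{a-n}/\qdif{a}$. A direct check on basis vectors gives the \emph{reflection equation}
\begin{equation}\label{EqRE}
\sigma(1\otimes L)\sigma(1\otimes L)=(1\otimes L)\sigma(1\otimes L)\sigma.
\end{equation}

\begin{Def}
Let $B\subseteq A$ be the right coideal $*$-subalgebra generated by the entries of $\widehat L=U^*(L\otimes1)U$. We call $\mcD=\mcD(B,\mcI)$ the \emph{convolution $*$-algebra of quantum $U(n,1)$}. Replacing $A$ by $\mcO_q(SU(N))=A/(\det-1)$, we obtain that of \emph{quantum $SU(n,1)$}.
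\end{Def}

Up to conventions, $B$ is the quantum projective space of \cite{DN98}, which quantizes the symmetric space $(U(n)\times U(1))\backslash U(N)$. The terminology thus follows \cite{DeC24a}. Applying $\pi_C$ to $LU=U\widehat L$, we see that $L\in\End^C(V)$.

\subsection{The $K$-matrix}

The operators $X_W=\sigma_{W,V}(1_W\otimes L)\sigma_{V,W}\in\End^C(V\otimes W)$ are natural in $W\in\Rep A$. So they define a matrix $X$ whose entries are linear functionals on $A$.

\begin{Lem}
The entries of $X$ lie in $\msI$. Hence $X$ defines an invertible $X_Q\in\End^C(V\otimes Q)$ for each $C$-comodule $Q$, natural in $Q$, and
\begin{equation}\label{EqX}
X_{W\otimes Q}=\sigma_{W,V}(1_W\otimes X_Q)\sigma_{V,W}.
\end{equation}
\end{Lem}
\begin{proof}
Formula \eqref{EqX} is clear for $Q\in\Rep A$. It shows that the span $I$ of the entries of $X$ is a left coideal. By \eqref{EqRE}, the action of $I$ on $V$ commutes with $L$. So for $x\in I$ we have $(\id\otimes x)(\widehat L)=S(x_{(1)})Lx_{(2)}=x(1)L$ on $V$. By the coideal property, $x(fb)=x(f)\varepsilon(b)$ for all $f\in A$ and all entries $b$ of $\widehat L$. The set of $b$ with this property is an algebra, so $x$ vanishes on $AB_+$. The remaining claims follow since every simple $C$-comodule embeds in an object of $\Rep A$.
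\end{proof}

We number the factors $V$ in $V^{\otimes k}\otimes Q$ from right to left. Let $\sigma_i$ act on the factors $i$ and $i+1$, and put $X_i=X_{V^{\otimes(i-1)}\otimes Q}$. Then $X_{i+1}=\sigma_iX_i\sigma_i$, and the $X_i$ commute by naturality. They are self-adjoint for $Q=\C$. The product $X_1\cdots X_k$ commutes with all $\sigma_i$. It therefore defines invertible operators $\mcK_{W,Q}\in\End^C(W\otimes Q)$, natural in the polynomial comodule $W$ and in $Q$. From \eqref{EqX} and the braid relations,
\begin{equation}\label{EqK}
\mcK_{W\otimes W',Q}=\mcK_{W,W'\otimes Q}(1_W\otimes\mcK_{W',Q}),\qquad\mcK_{W,W'\otimes Q}=\sigma_{W',W}(1_{W'}\otimes\mcK_{W,Q})\sigma_{W,W'}.
\end{equation}

The following recursion is known in the theory of affine Hecke algebras, see e.g.\ \cite{IO05}.

\begin{Lem}\label{LemRec}
The power series $R_Q(u)=q^{-N}+h\tr_V\big((1-uX_Q)^{-1}\big)$ satisfies
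\[
R_{V\otimes Q}(u)=R_Q(u)\,\frac{(1-uX_Q)^2}{(1-q^2uX_Q)(1-q^{-2}uX_Q)}.
\]
\end{Lem}
\begin{proof}
On $V\otimes V\otimes Q$, put $r=(1-uX_1)^{-1}$ and $s=(1-uX_2)^{-1}$. Write $R'=R_{V\otimes Q}(u)$. From $(1-uX_2)\sigma^{-1}=\sigma(1-uX_1)-h$ we get $s\sigma=\sigma^{-1}r+hrs$. Taking the partial trace over the leftmost factor gives $\tr_V(s\sigma)=rR'$, and so $\tr_V(s\sigma^{-1})=(r-1)R'+q^{-N}$. Now take the partial trace of
\[
s=\sigma r\sigma^{-1}-hr\sigma^{-1}+hrs\sigma^{-1}.
\]
By \eqref{EqMarkov}, the result is $R'=R_Q(u)+h^2r(r-1)R'$, which is the claim.
\end{proof}

\subsection{The $K$-types}

Let $\epsilon_1,\ldots,\epsilon_N$ be the standard basis of $\Z^N$, and let $\Xi=\{\lambda\in\Z^N\mid\lambda_1\geq\ldots\geq\lambda_n\}$ be the set of dominant weights of $U(n)\times U(1)$. For $\lambda\in\Xi$, define $\ell_j=\ell_j(\lambda)$ and $x_j=x_j(\lambda)$ by
\[
\ell_j=\lambda_j+\tfrac n2+1-j,\quad x_j=q^{2\ell_j}\quad(j\leq n),\qquad\ell_N=\lambda_N+\tfrac n2-a,\quad x_N=-q^{2\ell_N}.
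\]
Thus $x_N<0<x_1<\ldots<x_n$ and $e_N(x)=-q^{2|\lambda|+2n-2a}$. We further put
\begin{equation}\label{EqPartFrac}
w_j=\prod_{i\neq j}\frac{qx_j-q^{-1}x_i}{x_j-x_i},\qquad R^\lambda(u)=\prod_{i=1}^N\frac{q-q^{-1}ux_i}{1-ux_i}=q^{-N}+h\sum_{j=1}^N\frac{w_j}{1-ux_j}.
\end{equation}
Then $w_j\neq0$ if and only if $\lambda+\epsilon_j\in\Xi$, and $R^\lambda$ determines $\lambda$. A \emph{path} is a sequence in $\Xi$ whose steps are among the $\epsilon_j$.

\begin{Prop}\label{PropTypes}
The simple $C$-comodules can be labelled $\msG_\lambda$, $\lambda\in\Xi$, with $\msG_0$ trivial, so that the following hold.
\begin{enumerate}
\item We have $V\otimes\msG_\lambda\cong\bigoplus_{\lambda+\epsilon_j\in\Xi}\msG_{\lambda+\epsilon_j}$. On the $j$-th summand $X$ acts by $x_j(\lambda)$, and the projection onto it has partial trace $w_j(\lambda)$.
\item The comodules $\mathrm{Sym}^k\otimes\msG_\lambda$ and $\Lambda^k\otimes\msG_\lambda$ are multiplicity-free. A summand $\msG_\nu$ of either has a non-zero component along each path from $\lambda$ to $\nu$. In the second case, $\nu-\lambda\in\{0,1\}^N$.
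\item Let $T_s$ be the projection of $V^{\otimes s}$ onto the summand $\msG_{s\epsilon_N}$. Its range lies in $\mathrm{Sym}^s$, and the entries of the $\widehat T_s$, $s\geq0$, span $B$.
\end{enumerate}
\end{Prop}
\begin{proof}
\emph{Step 1.} From the value of $\tr_V(T_1)$, we see that $R_{\C}=R^0$. Suppose that $0\neq Q\subseteq V^{\otimes k}$ is a subcomodule with $R_Q=R^\lambda$. By \eqref{EqPartFrac} and faithfulness of $\tr_V$, the eigenvalues of $X_Q$ are exactly the $x_j$ with $\lambda+\epsilon_j\in\Xi$, and the spectral projections have partial traces $w_j$. By Lemma \ref{LemRec}, the $x_j$-eigenspace has series $R^{\lambda+\epsilon_j}$. So $V^{\otimes k}=\bigoplus_\gamma V_\gamma$, where $\gamma$ runs over the paths of length $k$ starting at $0$, and the $V_\gamma\neq0$ are the joint eigenspaces of the $X_i$.

\emph{Step 2.} We recall the seminormal form \cite{Hoe74}. Let $y\neq y'$ be the eigenvalues of $X_i,X_{i+1}$ on $V_\gamma$, and put $d=hy'/(y'-y)$. By $X_{i+1}=\sigma_iX_i\sigma_i$, the map $\sigma_i-d$ sends $V_\gamma$ into the joint eigenspace with $y$ and $y'$ interchanged. By the Hecke relation, it is a multiple of an isometry, with squared norm $(q-d)(q^{-1}+d)$. If the steps $i$ and $i+1$ are equal, then $y'=q^2y$ and $\sigma_i=q$ on $V_\gamma$. If they are distinct and interchanging them gives a path $\gamma'$, then $y'\neq q^{\pm2}y$, and $\sigma_i-d$ is an isomorphism $V_\gamma\to V_{\gamma'}$. Any two paths with the same endpoints are related by such interchanges. Hence $V_\gamma$ depends, up to isomorphism, only on the endpoint of $\gamma$.

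\emph{Step 3.} Define $T_s$ as the projection onto $V_\gamma$ for the unique path from $0$ to $s\epsilon_N$. By Step 2, its range lies in $\mathrm{Sym}^s$. Write $E(T)$ for the span of the entries of $\widehat T$. For $T\in\End^C(W)$, we have
\[
\widehat{X_W(1\otimes T)}=\sigma_{W,V}(1_W\otimes\widehat L)\sigma_{V,W}(1_V\otimes\widehat T).
\]
The partial transpose of $\sigma_{V,W}$ is invertible, by rigidity. Therefore $E(L)E(T)=E(X_W(1\otimes T))$. By Step 1, $X_{V^{\otimes s}}(1\otimes T_s)$ is a linear combination of $1\otimes T_s$ and $T_{s+1}$, and $\tr_V(T_{s+1})$ is a non-zero multiple of $T_s$. It follows that $E(T_s)\subseteq E(T_{s+1})$ and $E(L)E(T_s)\subseteq E(T_{s+1})$. Thus $B=\bigcup_sE(T_s)$.

\emph{Step 4.} By \eqref{EqHat}, $E(T_s)$ is a quotient of $\overline{\mathrm{Sym}^s}\otimes\mathrm{Sym}^s$. So the $A$-comodule $B$ is multiplicity-free, and only highest weights $(l,0,\ldots,0,-l)$ occur (compare \cite{DN98}). By \eqref{EqB}, the dimension of the space of $C$-invariants in any $W\in\Rep A$ is then at most that of the space of $U(n)\times U(1)$-invariants in its classical counterpart. Frobenius reciprocity gives
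\[
\dim\End^C(V^{\otimes k})\leq\dim\End_{U(n)\times U(1)}(V^{\otimes k})=\sum_{|\lambda|=k}f_\lambda^2,
\]
where $f_\lambda$ is the number of paths from $0$ to $\lambda$. Together with Step 2, this forces each $V_\gamma$ to be simple. We call it $\msG_\lambda$, with $\lambda$ the endpoint of $\gamma$. Different $\lambda$ are distinguished by $R^\lambda$.

By \eqref{EqX} we have $X_{\det\otimes Q}=q^2X_Q$, so $\det\otimes\msG_\lambda\cong\msG_{\lambda+(1,\ldots,1)}$. We use this to define $\msG_\lambda$ for all $\lambda\in\Xi$. Every object of $\Rep A$ is polynomial up to a power of $\det$, so we have found all simple comodules. This proves (1) and (3).

\emph{Step 5.} The space $\Hom^C(\msG_\nu,V^{\otimes k}\otimes\msG_\lambda)$ has a basis indexed by the paths from $\lambda$ to $\nu$, to which Step 2 applies. Consider a vector on which all $\sigma_i$ act by $q$, or all by $-q^{-1}$. Its coefficients at $\gamma$ and $\gamma'$ are non-zero multiples of each other, so it is determined by any single coefficient. If some $\nu_j-\lambda_j\geq2$, there is a path with two equal consecutive steps, and in the case of $-q^{-1}$ its coefficient must vanish. This proves (2).
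\end{proof}

\subsection{Traces of the $K$-matrix}

Let $\Theta_W$ be the natural automorphism of polynomial comodules given by $q^{nk}(\sigma_1\cdots\sigma_{k-1})^k$ on $V^{\otimes k}$. It satisfies $\Theta_{W\otimes W'}=\sigma_{W',W}\sigma_{W,W'}(\Theta_W\otimes\Theta_{W'})$, and on $\Lambda^k$ it is the scalar $\Theta_k=q^{k(N-k)}$. The next lemma is a form of the Cayley--Hamilton--Newton identities \cite{GPS97,IOP99}.

\begin{Lem}\label{LemChar}
Let $\lambda\in\Xi$ and $x=x(\lambda)$. For polynomial $W$ we have
\[
\tr_W\big(\Theta_W^{-1}\mcK_{W,\msG_\lambda}\big)=\ch_W(x),\qquad\tr_W\big(\Theta_W\mcK_{W,\msG_\lambda}^{-1}\big)=\ch_W(x^{-1}).
\]
For $1\leq k\leq N$, the operator $Y_k=\tr_{V^{\otimes(k-1)}}(\sfA_k\mcK_{V^{\otimes k},\msG_\lambda})$ acts on $\msG_{\lambda+\epsilon_j}\subseteq V\otimes\msG_\lambda$ by
\begin{equation}\label{EqY}
\frac{\Theta_k}{q^{N-k}[k]}\,x_je_{k-1}(x^{(j)}).
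\end{equation}
\end{Lem}
\begin{proof}
Put $\chi_W(Q)=\tr_W(\Theta_W^{-1}\mcK_{W,Q})$. By \eqref{EqK},
\[
\Theta_{W\otimes W'}^{-1}\mcK_{W\otimes W',Q}=\sigma_{W,W'}^{-1}(1\otimes\Theta_W^{-1}\mcK_{W,Q})\sigma_{W,W'}(1\otimes\Theta_{W'}^{-1}\mcK_{W',Q}).
\]
So \eqref{EqMarkov} shows that $W\mapsto\chi_W(\msG_\lambda)$ is a ring homomorphism. It thus suffices to prove the first formula for $W=\Lambda^k$. We do this together with \eqref{EqY}, by induction on $k$.

Put $W=\Lambda^{k-1}$ and $Q=\msG_\lambda$. On $W\otimes V$, the double braiding $\beta=\sigma_{V,W}\sigma_{W,V}$ equals $q^{-2(k-1)}$ on $\Lambda^k$ and $q^2$ on its complement. Hence $\sfA_k=(q^2\beta^{-1}-1)/(q^{2k}-1)$ on this space. By \eqref{EqK} and \eqref{EqMarkov},
\[
Y_k=\frac{\Theta_{k-1}}{q^{2k}-1}\big(q^2\chi_W(Q)-\chi_W(V\otimes Q)\big)X_Q.
\]
Since $q^2e_{k-1}(x)-e_{k-1}(x(\lambda+\epsilon_j))=(q^2-1)e_{k-1}(x^{(j)})$, the induction hypothesis gives \eqref{EqY}. Next, multiply $R^\lambda(u)-R^\lambda(0)$ by $\prod_i(1-ux_i)$ and compare coefficients in \eqref{EqPartFrac}. This gives
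\[
\sum_jw_jx_je_{k-1}(x^{(j)})=q^{N-k}[k]e_k(x).
\]
So $\chi_{\Lambda^k}(Q)=\Theta_k^{-1}\tr_V(Y_k)=e_k(x)$.

The second formula follows by the same argument, with $q$, $\sigma_{W,W'}$ and $X$ replaced by $q^{-1}$, $\sigma_{W',W}^{-1}$ and $X^{-1}$. This substitution does not change the $w_j$.
\end{proof}

\section{Central elements}

\subsection{Construction and moments}

For polynomial $W$, let $\mcK_W\in\End(W)\otimes\msI$ be the element which acts as $\mcK_{W,Q}$ on $W\otimes Q$, and write $K_W=\mcK_{W,\C}\in\End^C(W)$.

\begin{Def}
We put $M_W=\mcK_W\widehat K_W^{-1}$ and $z_W=\tr_W(M_W)\in\mcD(B,\msI)$.
\end{Def}

\begin{Prop}\label{PropCentre}
The $z_W$ are central, and $W\mapsto z_W$ is a ring homomorphism. If $W$ is irreducible and $g\in\msG_\lambda$ is a unit vector, then
\begin{equation}\label{EqMoments}
\langle1\otimes g,\pi_\lambda(z_W)(1\otimes g)\rangle=\frac{\ch_W(x(\lambda))\,\ch_W(x(0)^{-1})}{\dim_qW}.
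\end{equation}
\end{Prop}
\begin{proof}
Let $\mcH$ be a representation. As $M_W$ is a comodule map on $W\otimes\mcH$, the element $z_W$ commutes with $\msI$. For $W'\in\Rep A$, consider on $W\otimes W'\otimes\mcH$ the operator
\[
M_{W,W'}=\mcK_{W,W'\otimes\mcH}\,\widehat{\mcK_{W,W'}}^{-1}=\sigma_{W',W}(1\otimes M_W)\sigma_{W',W}^{-1},
\]
where we used \eqref{EqK}. By \eqref{EqMarkov},
\begin{equation}\label{EqShift}
\tr_W(M_{W,W'})=1_{W'}\otimes z_W.
\end{equation}
For $T\in\End^C(W')$, both $\mcK_{W,W'\otimes\mcH}$ and $\widehat{\mcK_{W,W'}}$ commute with $1_W\otimes\widehat T$, by naturality. Taking $T=L$, we see that $z_W$ commutes with $B$. Similarly, $1_W\otimes M_{W'}$ commutes with $\mcK_{W,W'\otimes\mcH}$. So \eqref{EqK} gives $M_{W\otimes W'}=(1\otimes M_{W'})M_{W,W'}$, and hence $z_{W\otimes W'}=z_{W'}z_W$. Additivity is clear.

By \eqref{EqCyclic}, $\langle1\otimes g,\pi_\lambda(yb)(1\otimes g)\rangle=\Phi(b)\langle g,yg\rangle$ for $y\in\msI$ and $b\in B$. So by \eqref{EqSchur}, the left hand side of \eqref{EqMoments} equals $\tr_W(\mcK_{W,\msG_\lambda})\tr_W(K_W^{-1})/\dim_qW$. Since $\Theta_W$ is a scalar, Lemma \ref{LemChar} finishes the proof.
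\end{proof}

Let $\mcZ$ be the unital algebra generated by the $z_{\Lambda^k}$. We collect its generators in the polynomial
\[
P(y)=\sum_{k=0}^N(-1)^kz_{\Lambda^k}\,y^{N-k}.
\]
If $\mcZ$ acts by scalars in a representation, we call the unordered tuple $z$ of roots of $P$ its \emph{infinitesimal character}. Then $z_W$ acts by $\ch_W(z)$.

\subsection{Multiplicity one}

Let $\mcH$ be a representation. For $s\geq0$ and $\lambda\in\Xi$, put
\[
\mcH^s=\widehat T_s(V^{\otimes s}\otimes\mcH),\qquad H^s_\lambda=\Hom^C(\msG_\lambda,\mcH^s),\qquad H_\lambda=H^0_\lambda.
\]
The $H^s_\lambda$ are Hilbert spaces on which $\mcZ$ acts. Choose isometric intertwiners $\iota_j:\msG_{\lambda+\epsilon_j}\to V\otimes\msG_\lambda$, and define
\[
u_j:H^s_\lambda\to H^{s+1}_{\lambda+\epsilon_j},\qquad u_jf=\widehat T_{s+1}(1\otimes f)\iota_j,
\]
with $u_j=0$ if $\lambda+\epsilon_j\notin\Xi$. These maps are contractions, and they commute with $\mcZ$.

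\begin{Prop}\label{PropGT}
Put $g_s=q^{a-n-s}\qdif{a-s}$ and $x=x(\lambda)$. On $H^s_\lambda$, the $z_{\Lambda^k}$ are bounded and self-adjoint, and
\begin{equation}\label{EqGT}
P(x_j)=g_s\,x_j\prod_{i\neq j}(qx_j-q^{-1}x_i)\;u_j^*u_j,\qquad1\leq j\leq N.
\end{equation}
On $H_\lambda$, we have $z_{\Lambda^N}=q^{2|\lambda|}$.
\end{Prop}
\begin{proof}
Let $1\leq k\leq N$. By Proposition \ref{PropTypes}(2), $\Lambda^k\otimes\msG_{s\epsilon_N}$ has at most two simple summands. They are obtained by adding to $s\epsilon_N$ either $\epsilon_1+\ldots+\epsilon_k$ (if $k\leq n$) or $\epsilon_1+\ldots+\epsilon_{k-1}+\epsilon_N$. On the first, $\mcK$ acts by $q^nq^{n-2}\cdots q^{n+2-2k}=\Theta_k$, while $\sfA_kT_{s+1}\sfA_k$ vanishes. On the second, $\sfA_kT_{s+1}\sfA_k$ is non-zero. Hence, for some scalar $\beta_{k,s}$,
\[
\mcK_{\Lambda^k,\msG_{s\epsilon_N}}^{-1}=\Theta_k^{-1}+\beta_{k,s}\,\sfA_kT_{s+1}\sfA_k.
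\]
Apply \eqref{EqShift} with $W=\Lambda^k$ and $W'=V^{\otimes s}$, and restrict to $\mcH^s$. We get
\[
z_{\Lambda^k}=\Theta_k^{-1}\tr_{\Lambda^k}(\mcK_{\Lambda^k,\mcH^s})+\beta_{k,s}\tr_V(Y_k\widehat T_{s+1}).
\]
For $f,f'\in H^s_\lambda$, the endomorphism $(1\otimes f^*)\widehat T_{s+1}(1\otimes f')$ of $V\otimes\msG_\lambda$ acts on $\msG_{\lambda+\epsilon_j}$ by $\langle u_jf,u_jf'\rangle$. So Lemma \ref{LemChar} gives, on $H^s_\lambda$,
\begin{equation}\label{EqZk}
z_{\Lambda^k}=e_k(x)-g_{k,s}\sum_jw_jx_je_{k-1}(x^{(j)})\,u_j^*u_j,
\end{equation}
where the scalar $g_{k,s}$ depends neither on $\mcH$ nor on $\lambda$.

To find it, take the trivial representation $\mcH=\C$, on which $B$ acts by $\varepsilon$, and take $\lambda=s\epsilon_N$. Then $M_W=1$, so $z=(q^n,\ldots,q^{2-n},q^{-n})$, while $x=(q^n,\ldots,q^{2-n},x_N)$. Moreover $u_j^*u_j=\delta_{j,N}$. As $e_{k-1}(x^{(N)})>0$, \eqref{EqZk} reduces to $g_{k,s}w_Nx_N=x_N-q^{-n}$. Here $x_N=-q^{2s+n-2a}$ and $w_N=\qdif{a-s-n}/\qdif{a-s}$, so $g_{k,s}=g_s$ for all $k$.

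Self-adjointness and boundedness now follow from \eqref{EqZk}, and so does
\[
P(y)=\prod_i(y-x_i)+g_s\sum_jw_jx_j\prod_{i\neq j}(y-x_i)\,u_j^*u_j.
\]
Putting $y=x_j$ gives \eqref{EqGT}. Finally, on $H_\lambda$ we have $\sum_jw_ju_j^*u_j=\tr_V(\widehat T_1)=\qdif{a-n}/\qdif{a}$. Hence $z_{\Lambda^N}=e_N(x)(1-q^{a-n}\qdif{a-n})=q^{2|\lambda|}$.
\end{proof}

\begin{Cor}\label{CorCorner}
We have $p_\lambda\mcD p_\lambda=\End(\msG_\lambda)\otimes\mcZ p_\lambda$. Consequently, each irreducible representation has an infinitesimal character and contains each $K$-type at most once. It is determined up to equivalence by its infinitesimal character and any one of its $K$-types.
\end{Cor}
\begin{proof}
Let $\mcH$ be a faithful representation, and write $p_\lambda\mcH=\msG_\lambda\otimes H_\lambda$. By Proposition \ref{PropTypes}(2) and (3), the compression of $\widehat T_s$ to $V^{\otimes s}\otimes\msG_\lambda\otimes H_\lambda$ has the form $\sum_\nu P_\nu\otimes h_\nu$, where the $P_\nu$ are the projections onto the simple summands of $\mathrm{Sym}^s\otimes\msG_\lambda$. Compress further along a path from $\lambda$ to $\nu$ with steps $\epsilon_{j_1},\ldots,\epsilon_{j_s}$. Since $T_{r+1}\leq1\otimes T_r$ for all $r$, we find that $h_\nu$ is a multiple of
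\[
u_{j_1}^*\cdots u_{j_s}^*u_{j_s}\cdots u_{j_1}.
\]
By \eqref{EqGT}, used $s$ times, this operator lies in the image of $\mcZ$. As the entries of the $\widehat T_s$ span $B$, the first claim follows.

Now let $\mcH$ be irreducible with $H_\lambda\neq0$. The commutative $*$-algebra $\mcZ p_\lambda$ acts irreducibly on $H_\lambda$, so $\dim H_\lambda=1$. By centrality, $\mcZ$ acts by scalars on all of $\mcH$. By the first claim, the vector state of a unit vector in $\msG_\lambda\subseteq\mcH$ is determined by these scalars.
\end{proof}

\section{The Plancherel formula for quantum $U(n,1)$}

\subsection{The parameters}

For $y\in(\C^\times)^N$, we consider the $q$-Weyl dimension
\[
\sfd(y)=\prod_{i<j}\frac{|y_i-y_j|}{|y_iy_j|^{1/2}\,(q^{i-j}-q^{j-i})},
\]
and we put $d_\lambda=\sfd(x(\lambda))$.

\begin{Def}
The \emph{Plancherel weight} of $\mcD$ is the functional
\[
\varphi(by)=\Phi(b)\sum_{\lambda\in\Xi}d_0d_\lambda\Tr(y_\lambda),\qquad b\in B,\ y\in\mcI.
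\]
\end{Def}

By \eqref{EqCyclic}, with $g$ running over an orthonormal basis of $\msG_\lambda$,
\begin{equation}\label{EqWeight}
\varphi(\xi)=\sum_\lambda d_0d_\lambda\sum_g\langle1\otimes g,\pi_\lambda(\xi)(1\otimes g)\rangle,\qquad\xi\in\mcD.
\end{equation}
So $\varphi$ is positive, and its GNS-representation is $\pi_{\reg}$.

Put $\Gamma=\Z+n/2$. Below, $m=(m_1>\ldots>m_{n-1})$ denotes a tuple in $\Gamma$; it is empty if $n=1$. We write $\lambda\succ m$ if
\[
\ell_1>m_1\geq\ell_2>m_2\geq\ldots>m_{n-1}\geq\ell_n.
\]

\begin{Def}\label{DefPar}
Let $\msP$ be the disjoint union of the following three sets. To each parameter we attach an $N$-tuple $z$ and a set $S\subseteq\Xi$.
\begin{itemize}
\item[(P)] \emph{Principal series:} triples $(m,\kappa,\theta)$ with $\kappa\in\Z$ and $0<\theta<\pi$. Here
\[
z=(q^{2m},q^\kappa e^{i\theta},q^\kappa e^{-i\theta}),\qquad S=\{\lambda\succ m\mid|\lambda|=|m|+\kappa\}.
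\]
\item[(D)] \emph{Discrete series:} pairs $(\tau,k)$ with $\tau_1>\ldots>\tau_N$ in $\Gamma$ and $0\leq k\leq n$. Here $z=q^{2\tau}$. With $\tau_0=\infty$ and $\tau_{N+1}=-\infty$, the set $S$ consists of the $\lambda$ with $|\lambda|=|\tau|$ and
\[
\tau_{j-1}\geq\ell_j>\tau_j\quad(1\leq j\leq k),\qquad\tau_{j+1}\geq\ell_j>\tau_{j+2}\quad(k<j\leq n).
\]
\item[(E)] \emph{Exceptional discrete series:} triples $(m,r,r')$ with $r\in\Gamma-a$, $r'\in\Gamma+a$ and $r\neq r'$. Here $z=(q^{2m},-q^{2r},-q^{2r'})$. The set $S$ consists of the $\lambda\succ m$ with $|\lambda|=|m|+r+r'$ and
\[
\ell_N>r\quad\textrm{if }r>r',\qquad\ell_N\leq r\quad\textrm{if }r<r'.
\]
\end{itemize}
The \emph{Plancherel measure} $\mu$ on $\msP$ gives mass $\sfd(z)$ to each point of type \textup{(D)} or \textup{(E)}. On each interval of type \textup{(P)}, it equals $\frac1\pi\sfd(z)\phi_\kappa(\theta)\rd\theta$, where
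\begin{equation}\label{EqPhi}
\phi_\kappa(\theta)=\sum_{s\in n+\kappa+2\Z}\frac{\sin\theta}{\qdif{s}-2\cos\theta}+\sum_{s\in n+\kappa+2a+2\Z}\frac{\sin\theta}{\qdif{s}+2\cos\theta}>0.
\end{equation}
\end{Def}

We write $\msP_\lambda$ for the set of parameters with $\lambda\in S$. The following properties can be read off from the definition.
\begin{enumerate}
\item[(a)] The set $\msP_\lambda$ consists of finitely many intervals and points, and has finite measure. Its elements are distinguished by the unordered tuples $z$.
\item[(b)] Each $S$ is infinite. It is obtained by fixing $|\lambda|$ in the box $\widetilde S\subseteq\Xi$ defined by the inequalities on the $\ell_j$.
\item[(c)] Let $P(y)=\prod_i(y-z_i)$ and $\lambda\in\widetilde S$. Then $\lambda+\epsilon_j\in\widetilde S$ if and only if $P(x_j(\lambda))\neq0$, and $\lambda-\epsilon_j\in\widetilde S$ if and only if $P(q^{-2}x_j(\lambda))\neq0$.
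\end{enumerate}

\subsection{The spectral measure of a $K$-type}

Let $\omega_\lambda$ be the joint spectral measure of $z_{\Lambda^1},\ldots,z_{\Lambda^N}$ at a unit vector $1\otimes g$ of $\pi_\lambda$. By Proposition \ref{PropGT}, it is a compactly supported probability measure on $\R^N$. We view it as a measure on unordered tuples $z$. It is determined by the moments \eqref{EqMoments}.

We start with an elementary identity. For $\alpha\in\R$, put $\Sigma(\alpha)=\{s>0\mid s\in|\alpha|-1-2\Z_{\geq0}\}$.

\begin{Lem}\label{LemFourier}
For $\alpha\in\R$ and $r\in\Z_{>0}$,
\[
\frac{\qdif{r\alpha}}{q^{-r}-q^r}=\frac2\pi\int_0^\pi\sin(r\theta)\sum_{s\in\alpha+1+2\Z}\frac{\sin\theta}{\qdif{s}-2\cos\theta}\rd\theta+\sum_{s\in\Sigma(\alpha)}(q^{-rs}-q^{rs}).
\]
\end{Lem}
\begin{proof}
Both sides are even in $\alpha$, so we may assume $\alpha\geq0$. By the Poisson kernel expansion, the term $s$ in the integral contributes $q^{r|s|}$. This also holds for $s=0$. By the geometric series, the left hand side equals
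\[
\sum_{s\in\alpha+1+2\Z_{\geq0}}q^{rs}+\sum_{s\in\alpha-1-2\Z_{\geq0}}q^{-rs}.
\]
The terms which differ from $q^{r|s|}$ are exactly those with $s\in\Sigma(\alpha)$.
\end{proof}

\begin{Prop}\label{PropMeasure}
For each $\lambda\in\Xi$, the measure $d_0d_\lambda\,\omega_\lambda$ is the image of $\mu|_{\msP_\lambda}$ under the map $z$.
\end{Prop}
\begin{proof}
Both measures are compactly supported, so it suffices to compare them on symmetric polynomials $f$. Write $x=x(\lambda)$, $\Van(y)=\prod_{i<j}(y_i-y_j)$ and $\Alt_k(y)=\det(y_i^{k_j})$.

\emph{Step 1: the moments.} Let $W$ be irreducible, so that $\ch_W=\Alt_k/\Van$ with $k_1>\ldots>k_N\geq0$. Put $\eta=-q^{2a}$. Then $q^nx(0)^{-1}=(1,q^2,\ldots,q^{2n-2},\eta)$, so by homogeneity
\begin{equation}\label{EqRatio}
\frac{\ch_W(x(0)^{-1})}{\dim_qW}=\frac{\ch_W(1,q^2,\ldots,q^{2n-2},\eta)}{\ch_W(1,q^2,\ldots,q^{2n})}=C_0\sum_j\frac{\eta^{k_j}}{\prod_{i\neq j}(q^{2k_j}-q^{2k_i})}.
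\end{equation}
Here we expanded the alternant in the numerator along its last row, and
\[
C_0=\prod_{i=0}^{n-1}\frac{q^{2i}-q^{2n}}{q^{2i}+q^{2a}}=\frac{q^{n(n-a)}}{d_0}
\]
is the quotient of the two Vandermonde determinants.

On the span of the monomials $z^k$ with $r_i:=k_i-k_N\neq0$ for all $i\leq n$, define a functional
\[
\mcJ(z^k)=q^{2|\lambda|k_N}\prod_{i=1}^n\frac{x_i^{r_i}-x_{i+1}^{r_i}}{1-q^{2r_i}}.
\]
We compute $\mcJ(\Alt_k)$ by collecting, for each $j$, the terms in which $z_N$ has exponent $k_j$. Subtracting consecutive rows in $\det(x_i^{k_l-k_j})_{i,l}$, we see that these terms contribute
\[
\frac{q^{2|\lambda|k_j}\,e_N(x)^{-k_j}\Alt_k(x)}{\prod_{i\neq j}(1-q^{2(k_i-k_j)})}=\frac{\eta^{k_j}\Alt_k(x)}{\prod_{i\neq j}(q^{2k_j}-q^{2k_i})}.
\]
Comparing with \eqref{EqMoments} and \eqref{EqRatio}, we obtain
\begin{equation}\label{EqJ}
\int f\rd\omega_\lambda=\frac{C_0}{\Van(x)}\,\mcJ(f\Van).
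\end{equation}

\emph{Step 2: reduction to one variable.} For $i<n$, the $i$-th factor of $\mcJ(z^k)$ equals $-\sum q^{2m_ir_i}$, summed over the $m_i\in\Gamma$ with $\ell_i>m_i\geq\ell_{i+1}$. For $m$ with $\lambda\succ m$, put
\[
\kappa=|\lambda|-|m|,\qquad\alpha=2\ell_n-\kappa-1,\qquad\beta=2\ell_N-\kappa-1,\qquad F_m(v)=(f\Van)(q^{2m},q^\kappa v,q^\kappa v^{-1}).
\]
Then $F_m$ is a Laurent polynomial with $F_m(v^{-1})=-F_m(v)$, and $\mcJ(f\Van)=(-1)^{n-1}\sum_m\mcJ_m(F_m)$, where
\[
\mcJ_m(v^r-v^{-r})=\frac{\qdif{r\alpha}-(-1)^r\qdif{r\beta}}{q^{-r}-q^r}.
\]
Apply Lemma \ref{LemFourier} to $\alpha$ and to $\beta$, substituting $\pi-\theta$ for $\theta$ in the second case. Since $\alpha+1\in n+\kappa+2\Z$ and $-(\beta+1)\in n+\kappa+2a+2\Z$, we get
\begin{equation}\label{EqThree}
\mcJ_m(F_m)=\frac1{\pi i}\int_0^\pi F_m(e^{i\theta})\phi_\kappa(\theta)\rd\theta+\sum_{s\in\Sigma(\alpha)}F_m(q^{-s})-\sum_{s\in\Sigma(\beta)}F_m(-q^{-s}).
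\end{equation}

\emph{Step 3: the three contributions.} At each point $z$ occurring in \eqref{EqThree} we have $e_N(z)=q^{2|\lambda|}$. Hence
\[
C_0\,\frac{|\Van(z)|}{|\Van(x)|}=\frac{\sfd(z)}{d_0d_\lambda}.
\]
Moreover, $\Van(x)$ and $(-1)^{n-1}\Van(q^{2m})$ have the same sign $(-1)^{n(n-1)/2}$. So it remains to determine the phase of the factor
\[
(z_n-z_N)\prod_{i<n}(z_i-z_n)(z_i-z_N)
\]
of $\Van(z)$.

In the integral, this factor is a positive multiple of $i$. We obtain the part (P) of $\mu|_{\msP_\lambda}$.

In the last sum, it is negative, which cancels the minus sign. For $\beta>0$, put $r=(\kappa+s)/2$ and $r'=\kappa-r$. The condition $s\in\Sigma(\beta)$ then says that $r\in\Gamma-a$ and $\ell_N>r>r'$. For $\beta<0$, put $r=(\kappa-s)/2$ and $r'=\kappa-r$. The condition then says that $r\in\Gamma-a$ and $\ell_N\leq r<r'$. We obtain the part (E).

In the middle sum, put $b_\pm=(\kappa\pm s)/2$. The condition $s\in\Sigma(\alpha)$ says that $b_+>b_-$ lie in $\Gamma$, and that they are either both $<\ell_n$ or both $\geq\ell_n$. The term vanishes if $b_+$ or $b_-$ is among the $m_i$. Otherwise its sign is $(-1)^c$, with $c$ the number of $m_i$ between $b_-$ and $b_+$. Fix $\tau_1>\ldots>\tau_N$ in $\Gamma$ with $|\tau|=|\lambda|$, and add the signs of all splittings of $\tau$ into $m$ and $b_\pm$. Divide $\Gamma$ into the cells
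\[
Z_0=[\ell_1,\infty),\qquad Z_k=[\ell_{k+1},\ell_k)\quad(0<k<n),\qquad Z_n=(-\infty,\ell_n).
\]
Then $\lambda\succ m$ means that $m$ has one point in each of $Z_1,\ldots,Z_{n-1}$. So the cells containing the two remaining points are determined by $\tau$. There are three cases.
\begin{itemize}
\item They lie in different cells $Z_k$ and $Z_{k'}$, with $k<k'$. If $k'=n$, no splitting is allowed. If $k'<n$, the two choices for $m_{k'}$ have opposite signs. The total is $0$.
\item Both lie in $Z_0$, or both in $Z_n$. There is one splitting, and its sign is $+$.
\item Both lie in $Z_k$, with $0<k<n$. There are three choices for $m_k$, with signs $+,-,+$.
\end{itemize}
So the total is $1$ if $Z_1,\ldots,Z_{n-1}$ are all occupied and the two remaining points lie in the same cell $Z_k$, and it is $0$ otherwise. The former condition says precisely that $(\tau,k)\in\msP_\lambda$. We obtain the part (D).
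\end{proof}

\subsection{The Plancherel formula}

\begin{Prop}\label{PropIrr}
For each parameter in $\msP$ there is an irreducible representation, unique up to equivalence, with infinitesimal character $z$ and set of $K$-types $S$. Different parameters give inequivalent representations.
\end{Prop}
\begin{proof}
Fix the parameter, put $P(y)=\prod_i(y-z_i)$, and let $\lambda\in S$. Let $e\in\End(\msG_\lambda)\subseteq\mcI$ be the projection onto a unit vector $g$. The vector $1\otimes g$ is cyclic for $\pi_\lambda$. So by Corollary \ref{CorCorner}, the corner at $e$ of the norm closure of $\pi_\lambda(\mcD)$ is $C(\mathrm{supp}\,\omega_\lambda)$. By Proposition \ref{PropMeasure}, $z$ defines a character of this corner. This character extends to an irreducible representation $\mcH$ with infinitesimal character $z$ containing $\msG_\lambda$. Let $S'$ be its set of $K$-types. By Corollary \ref{CorCorner} and property (a), it only remains to show that $S'=S$. All $\lambda'\in S'$ have $|\lambda'|=|\lambda|$, by Proposition \ref{PropGT}.

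Let $\nu\in\Xi$ with $|\nu|=|\lambda|+1$, and put $y=x(\nu)$. The projection $\widehat T_1$ acts on
\[
\Hom^C(\msG_\nu,V\otimes\mcH)\cong\bigoplus_{\nu-\epsilon_i\in S'}H_{\nu-\epsilon_i}
\]
by the matrix $(u_i^*u_j)$. The summands are one-dimensional, and by \eqref{EqGT} the diagonal entries are
\[
\zeta_i(\nu)=\frac{q^{n+2}P(q^{-2}y_i)}{g_0\,y_i\prod_{k\neq i}(y_i-y_k)}.
\]
We use this formula to define $\zeta_i(\nu)$ for all $1\leq i\leq N$. Adding the residues of the rational function $w\mapsto P(q^{-2}w)/(w\prod_k(w-y_k))$ gives
\[
\sum_{i=1}^N\zeta_i(\nu)=\frac{q^{n+2}}{g_0}\big(q^{-2N}+q^{2a-2N}\big)=1.
\]

By property (c), $\zeta_i(\nu)=0$ whenever exactly one of $\nu$ and $\nu-\epsilon_i$ lies in $\widetilde S$. So the above matrix has no non-zero entries linking a $K$-type in $S$ to one outside $S$. Since the entries of $\widehat T_1$ generate $B$, the $K$-types in $S\cap S'$ span an invariant subspace. Hence $S'\subseteq S$.

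Now let $\nu\in\widetilde S$. By (c), $\zeta_i(\nu)\neq0$ if and only if $\nu-\epsilon_i\in S$. In that case $\zeta_i(\nu)>0$. Indeed, by the first paragraph there is a representation with infinitesimal character $z$ containing $\msG_{\nu-\epsilon_i}$, and $\zeta_i(\nu)=u_i^*u_i$ in that representation. On the other hand, $\sum_{\nu-\epsilon_i\in S'}\zeta_i(\nu)$ is the trace of a projection, hence an integer. So $S'$ contains either none or all of the $\nu-\epsilon_i$ that lie in $S$. Any two points of $S$ can be joined by moves $\lambda'\to\lambda'+\epsilon_j\to\lambda'+\epsilon_j-\epsilon_i$ inside the box $\widetilde S$. Hence $S'=S$.
\end{proof}

We identify $\msP$ with this set of irreducible representations $(\pi,\mcH_\pi)$. Each $\pi(\xi)$, for $\xi\in\mcD$, has finite rank.

\begin{Theorem}\label{TheoMain}
Let $n\geq1$, $0<q<1$ and $a\in\R$, and let $\mcD$ be the convolution $*$-algebra of quantum $U(n,1)$. With $\mu$ as in Definition \ref{DefPar}, we have
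\begin{equation}\label{EqPlancherel}
\varphi(\xi)=\int_{\msP}\Tr\pi(\xi)\rd\mu(\pi),\qquad\xi\in\mcD.
\end{equation}
In particular, $\varphi$ is a trace. The map $\xi\mapsto(\pi(\xi))_\pi$ extends to a unitary equivalence of $\mcD$-bimodules
\begin{equation}\label{EqDecomp}
L^2(\mcD,\varphi)\cong\int_{\msP}^{\oplus}\mcH_\pi\otimes\overline{\mcH_\pi}\rd\mu(\pi),
\end{equation}
and $\pi_\lambda\cong\int^\oplus_{\msP_\lambda}\pi\rd\mu(\pi)$ for each $\lambda\in\Xi$. The regular representation is unitarily equivalent to the second canonical representation on $L^2(A)$.

The same statements hold for quantum $SU(n,1)$, upon restricting to the $K$-types with $0\leq|\lambda|\leq n$ and the parameters which contain them.
\end{Theorem}
\begin{proof}
For $\xi\in p_\lambda\mcD p_{\lambda'}$ with $\lambda\neq\lambda'$, both sides of \eqref{EqPlancherel} vanish. By Corollary \ref{CorCorner}, it remains to consider $\xi=yf$ with $y\in\End(\msG_\lambda)$ and $f\in\mcZ$. Then $\varphi(\xi)=d_0d_\lambda\Tr(y)\int f\rd\omega_\lambda$ by \eqref{EqWeight}. By Proposition \ref{PropIrr}, $\Tr\pi(\xi)$ equals $\Tr(y)f(z)$ for $\pi\in\msP_\lambda$, and vanishes otherwise. So \eqref{EqPlancherel} follows from Proposition \ref{PropMeasure}.

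The sections $\pi\mapsto\pi(\xi)$ make the Hilbert--Schmidt spaces $\mcH_\pi\otimes\overline{\mcH_\pi}$ into a measurable field, and \eqref{EqPlancherel} shows that the map in \eqref{EqDecomp} is isometric. Consider the closure of the image of $p_\lambda\mcD p_{\lambda'}$. It is invariant under multiplication by symmetric polynomials in $z$. By property (a), it is then invariant under $L^\infty(\msP_\lambda,\mu)$, so it is a direct integral of subspaces. By irreducibility, $\pi(p_\lambda\mcD p_{\lambda'})=\Hom(\msG_{\lambda'},\msG_\lambda)$ for each $\pi\in\msP_\lambda\cap\msP_{\lambda'}$. Hence the map is surjective. Cutting down on the right by a minimal projection of $\End(\msG_\lambda)$ gives the decomposition of $\pi_\lambda$.

All $\mcH_\pi$ are infinite-dimensional by (b). So $\pi_{\reg}(\mcD)'$ is properly infinite by \eqref{EqDecomp}. Since $\varphi$ is a trace, $\pi_{\reg}(\mcD)''$ is anti-isomorphic to its commutant, and hence is properly infinite too. Theorem \ref{TheoSecond} now gives $\pi_{\reg}\cong\pi_A$.

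Finally, grade $A=\bigoplus_{s\in\Z}A^{(s)}$ by giving the entries of $U$ degree one. Then $B\subseteq A^{(0)}$, and $\msG_\lambda$ has degree $|\lambda|$. As a coalgebra and an $A^{(0)}$-bimodule, $\mcO_q(SU(N))$ is isomorphic to $\bigoplus_{s=0}^nA^{(s)}$. So the double for $SU(N)$ is the direct summand of $\mcD$ cut out by the central projection $\sum_{0\leq|\lambda|\leq n}p_\lambda$. The Plancherel formula restricts to this summand, and Theorem \ref{TheoSecond} applies to it as before.
\end{proof}

\section{The case of quantum $SL(2,\R)$}

Let $n=1$. We use the notation of \cite[Section 4]{DeC24b}. There, the Podle\'s sphere is generated by the entries of
\[
E_t=U^*L_tU=\begin{pmatrix}q^{-1}Z_t&Y_t\\X_t&-t-qZ_t\end{pmatrix},\qquad L_t=\begin{pmatrix}0&i\\-i&-t\end{pmatrix}.
\]
Since $L=q^{1-a}L_t^{-1}$, quantum $SU(1,1)$ is exactly quantum $SL(2,\R)_t$. Its $K$-types are the characters $iB_t\mapsto[c]$, for $c\in a+\Z$. The functional $\varphi_t$ is given by $\varphi_t(bp_{[c]})=\Phi(b)\qdif{c}$, and the Casimir element is
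\[
\Omega_t=iq^{-1}X_t+h\,iZ_tB_t-iqY_t=\Omega_t^*.
\]
By \cite{DCDT24a}, an irreducible representation is determined by the value of $\Omega_t$ and its set of $K$-types. We need the following ones, where $k\geq1$ and $s_k^\pm=\pm2a+\lfloor\mp2a\rfloor+k-1$.
\[
\begin{array}{c|c|c}
&\Omega_t&\textrm{values of }c\\\hline
\mcL^+_{2\cos\theta}&2\cos\theta&a+2\Z\\
\mcL^-_{2\cos\theta}&2\cos\theta&a+1+2\Z\\
\mcD_k^\pm&\qdif{k-1}&a\pm(k+2\Z_{\geq0})\\
\mcE_k^\pm&-\qdif{s_k^\pm}&-a\pm(s_k^\pm+1+2\Z_{\geq0})
\end{array}
\]

\begin{Theorem}\label{TheoSL2}
Let $\phi_+=\phi_0$ and $\phi_-=\phi_1$ be given by \eqref{EqPhi} with $n=1$. For every $a\in\R$, and every $\xi$ in the convolution $*$-algebra of quantum $SL(2,\R)_t$,
\begin{align*}
\frac{\qdif{a}}{(q-q^{-1})^2}\,\varphi_t(\xi)={}&\sum_\pm\frac2{\pi(q^{-1}-q)}\int_0^\pi\Tr\big(\mcL^\pm_{2\cos\theta}(\xi)\big)\,\phi_\pm(\theta)\sin\theta\rd\theta\\
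&+\sum_\pm\sum_{k\geq2}\Big([k-1]\Tr\mcD_k^\pm(\xi)+[s_k^\pm]\Tr\mcE_k^\pm(\xi)\Big).
\end{align*}
The representations $\mcE_1^\pm$ are not contained in the regular representation for any value of $a$. The regular representation is unitarily equivalent to the canonical representation on $L^2_q(SU(2))$.
\end{Theorem}
\begin{proof}
We first claim that, on $V\otimes V^{\otimes k}$,
\[
X=q^{k+1-a}\begin{pmatrix}h\,iB_t&i\\-i&0\end{pmatrix}.
\]
This holds for $k=0$. If $Q$ is a $K$-type with $iB_t=[c]$, then $iB_t$ acts on $V\otimes Q$ by $\left(\begin{smallmatrix}q[c]&i\\-i&q^{-1}[c]\end{smallmatrix}\right)$, see \cite[Section 4.4]{DeC24b}. Multiplying out $X_{V\otimes Q}=\sigma(1\otimes X_Q)\sigma$ then gives the induction step.

Comparing eigenvalues, we see that $\msG_\lambda$ has $c=a+\lambda_1-\lambda_2$. Hence $d_0d_\lambda=\qdif{a}\qdif{c}/h^2$, and $\varphi=\qdif{a}h^{-2}\varphi_t$. Since $\widehat L^{-1}=q^{a-1}E_t$, we also find on $\msG_\lambda$ that
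\[
z_V=q^{|\lambda|}\big(h\,iB_tZ_t+iqX_t-iq^{-1}Y_t\big)=q^{|\lambda|}\Omega_t.
\]

We now go through Definition \ref{DefPar}, with $|\lambda|\in\{0,1\}$. The parameters (P) with $\kappa=0$ and $\kappa=1$ give $\mcL^+_{2\cos\theta}$ and $\mcL^-_{2\cos\theta}$, with $\sfd(z)=2\sin\theta/(q^{-1}-q)$. A parameter (D) with $\tau_1-\tau_2=s$ has $\Omega_t=\qdif{s}$ and $\sfd(z)=[s]$, and its $K$-types satisfy $c-a\geq s+1$ or $c-a\leq-s-1$. This gives each $\mcD_{s+1}^\pm$ with $s\geq1$ exactly once. A parameter (E) with $r'-r=\pm s$ and $s>0$ has $\Omega_t=-\qdif{s}$ and $\sfd(z)=[s]$, and its $K$-types satisfy $\pm(c+a)\geq s+1$. Each positive $s\in\pm2a+\Z$ occurs exactly once. These values are the $s_k^\pm$ with $k\geq2$, since $-1<s_1^\pm\leq0$. The theorem now follows from Theorem \ref{TheoMain}.
\end{proof}

\begin{Rem}
When $4a$ is an odd integer, we have $s_1^\pm=-1/2$ and $s_2^\pm=1/2$. So $\mcE_1^\pm$ and $\mcE_2^\pm$ have the same Casimir value, but their $K$-types have opposite parity. The last step of the proof of \cite[Theorem 5.13]{DeC24b} compares only Casimir values. The additional solutions found there have the parity of $\mcE_2^\pm$, and they account for copies of that representation.
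\end{Rem}

\begin{Rem}
Put $\theta=\nu\log(1/q)$ and let $q\to1$. The continuous densities in Theorem \ref{TheoSL2} tend pointwise to $\frac\nu2\tanh(\frac{\pi\nu}2)\rd\nu$ and $\frac\nu2\coth(\frac{\pi\nu}2)\rd\nu$, and $[k-1]$ tends to $k-1$. These are the densities and formal degrees in the classical Plancherel formula for $SL(2,\R)$.
\end{Rem}

\section{Outlook}

We have determined the Plancherel measure for the real rank one groups $U(n,1)$ and $SU(n,1)$. The following problems remain open.
\begin{itemize}
\item The natural goal is a Plancherel formula for all real forms, starting with $U(p,r)$. The construction of the $z_W$ and the use of Schur orthogonality in Proposition \ref{PropCentre} work for any invertible self-adjoint solution of the reflection equation. However, Corollary \ref{CorCorner} cannot be expected when $p,r\geq2$, as already classically the $K$-types then occur with multiplicities. A new argument is needed to separate representations with the same infinitesimal character.
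\item We constructed only the representations needed for the Plancherel formula. The relations \eqref{EqGT} hold in every representation, and could serve to classify the full unitary dual of quantum $U(n,1)$.
\end{itemize}

\begin{thebibliography}{DCDT24b}
\bibitem[BS93]{BS93} S. Baaj and G. Skandalis, \emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de C$^*$-alg\`ebres}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993).
\bibitem[BR99]{BR99} E. Buffenoir and Ph. Roche, \emph{Harmonic analysis on the quantum Lorentz group}, Comm. Math. Phys. \textbf{207} (1999).
\bibitem[DeC24a]{DeC24a} K. De Commer, \emph{Quantisation of semisimple real Lie groups}, Arch. Math. (Brno) \textbf{60} (2024), 285--310.
\bibitem[DeC24b]{DeC24b} K. De Commer, \emph{Induction for representations of coideal doubles, with an application to quantum $SL(2,\R)$}, arXiv preprint, first posted September 2024.
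\bibitem[DCDT24a]{DCDT24a} K. De Commer and J. R. Dzokou Talla, \emph{Quantum $SL(2,\R)$ and its irreducible representations}, J. Operator Theory \textbf{91} (2024).
\bibitem[DCDT24b]{DCDT24b} K. De Commer and J. R. Dzokou Talla, \emph{Invariant integrals on coideals and their Drinfeld doubles}, Int. Math. Res. Not. (2024), arXiv:2112.07476.
\bibitem[DN98]{DN98} M. S. Dijkhuizen and M. Noumi, \emph{A family of quantum projective spaces and related $q$-hypergeometric orthogonal polynomials}, Trans. Amer. Math. Soc. \textbf{350} (1998).
\bibitem[GE25]{GE25} Y. Gaudillot-Estrada, \emph{A non-unitary approach to the $q$-deformation of $\mathrm{SL}(2,\R)$}, arXiv:2510.25350.
\bibitem[GE26]{GE26} Y. Gaudillot-Estrada, \emph{The smallest quantum Mackey deformation}, arXiv:2602.23222.
\bibitem[GPS97]{GPS97} D. Gurevich, P. Pyatov and P. Saponov, \emph{Hecke symmetries and characteristic relations on reflection equation algebras}, Lett. Math. Phys. \textbf{41} (1997).
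\bibitem[Hoe74]{Hoe74} P. N. Hoefsmit, \emph{Representations of Hecke algebras of finite groups with BN-pairs of classical type}, Ph.D. thesis, University of British Columbia, 1974.
\bibitem[IO05]{IO05} A. Isaev and O. Ogievetsky, \emph{On representations of Hecke algebras}, Czechoslovak J. Phys. \textbf{55} (2005).
\bibitem[IOP99]{IOP99} A. Isaev, O. Ogievetsky and P. Pyatov, \emph{On quantum matrix algebras satisfying the Cayley--Hamilton--Newton identities}, J. Phys. A \textbf{32} (1999).
\bibitem[KS97]{KS97} A. Klimyk and K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.
\bibitem[KR01]{KR01} E. Koelink and H. Rosengren, \emph{Harmonic analysis on the $SU(2)$ dynamical quantum group}, Acta Appl. Math. \textbf{69} (2001).
\bibitem[Kol20]{Kol20} S. Kolb, \emph{Braided module categories via quantum symmetric pairs}, Proc. Lond. Math. Soc. \textbf{121} (2020).
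\bibitem[Koo93]{Koo93} T. H. Koornwinder, \emph{Askey--Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group}, SIAM J. Math. Anal. \textbf{24} (1993).
\bibitem[VY23]{VY23} C. Voigt and R. Yuncken, \emph{The Plancherel formula for complex semisimple quantum groups}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), arXiv:1906.02672.
\end{thebibliography}

\end{document}
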